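\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A pointwise proof of the interior curvature estimate]{A pointwise proof of the interior curvature estimate for prescribed scalar curvature in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Qiu's interior curvature estimate for three dimensional graphs satisfying $\sigma_2(\kappa)=f(X,\nu)>0$. The proof is one application of the maximum principle. The new ingredient is an explicit cutoff function which contains a difference quotient of the solution.
\end{abstract}

\maketitle

\section{Introduction}

Let $M\subset\mathbb{R}^{n+1}$ be a graph $X=(x,u(x))$ over a ball in $\mathbb{R}^n$, with unit normal $\nu$ and principal curvatures $\kappa=(\kappa_1,\dots,\kappa_n)$. To prescribe the scalar curvature of $M$ is to solve
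\begin{equation}\label{eq:scalar}
\sigma_2(\kappa):=\sum_{i<j}\kappa_i\kappa_j=f(X,\nu)>0 .
\end{equation}
The corresponding Hessian equation is
\begin{equation}\label{eq:hessian}
\sigma_2(D^2u)=f(x,u,Du)>0 .
\end{equation}

For $n=2$ these are Monge--Amp\`ere equations, and Heinz \cite{Heinz} obtained interior second derivative estimates in his work on the Weyl problem. The examples of Pogorelov \cite{Pog} and Urbas \cite{Urbas} rule out such estimates for $\sigma_k$ with $k\ge3$. For $n=3$, Warren and Yuan \cite{WY} treated $\sigma_2(D^2u)=1$, and Qiu \cite{Qiu} then proved the following theorem. Our purpose is to give an elementary proof of it.

\begin{thm}\label{thm:main}
Let $M$ be a smooth graph over $B_{10}\subset\mathbb{R}^3$ which satisfies \eqref{eq:scalar}. Then
\[
\sup_{B_{1/2}}|\kappa|\le C,
\]
with $C$ depending only on $\|M\|_{C^1(B_{10})}$, $\|f\|_{C^2}$ and $\|1/f\|_{L^\infty}$.
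\end{thm}

The same argument gives the companion result of \cite{QiuH}, as we check in the appendix.

\begin{thm}\label{thm:hessian}
Let $u$ be a smooth solution of \eqref{eq:hessian} in $B_{10}\subset\mathbb{R}^3$. Then $\sup_{B_{1/2}}|D^2u|$ is bounded in terms of $\|u\|_{C^1(B_{10})}$, $\|f\|_{C^2}$ and $\|1/f\|_{L^\infty}$.
\end{thm}

Let us recall the existing methods. The proof in \cite{Qiu} follows \cite{WY} and has three parts. These are a Jacobi inequality for $\log H$, where $H$ is the mean curvature, a mean value inequality of Michael--Simon type \cite{MS} on the submanifold $(X,\nu)$, and a chain of integral estimates.

Pointwise arguments were given by Chen, Han and Ou \cite{CHO} for $n=2$, and by Guan and Qiu \cite{GQ} under a convexity condition. Without convexity, the test function of \cite{GQ} leads to a doubling inequality \cite{QiuH}, and a bound on some small ball must be found separately. Shankar and Yuan \cite{SY} found it for $\sigma_2(D^2u)=1$, $n\le4$, using compactness, an Alexandrov type theorem and Savin's small perturbation theorem. Fan and Shankar \cite{FS} adapted this to $\sigma_2(\kappa)=1$, $n=4$, with a constant that also depends on the modulus of continuity of $Du$.

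Li and Wu \cite{LW} recently settled the Hessian equation in all dimensions. They solve an auxiliary Dirichlet problem, separate its solution from $u$ on a small ball, propagate the separation, and apply the Pogorelov estimate of Chou and Wang \cite{CW}. Qiu and Yan \cite{QY} carried out this program for $\sigma_2(\kappa)=1$ in all dimensions by means of two-surface maximum principles, and they remark that it extends to variable $f$. Hung, Liu and Trudinger have obtained interior estimates for the quadratic Hessian equation by two- and three-point maximum principles; see \cite{HLT}.

We prove Theorem \ref{thm:main} by examining a maximum point of $H(x)\Phi_+(x,q)^\beta$, where
\begin{equation}\label{eq:Phi}
\Phi(x,q)=1+\frac{u(y)-u(x)}{a}-\frac{|q|^2}{2}-R^2|y|^2+\chi\bigl(q-Du(x)\bigr),
\qquad y=x+aq .
\end{equation}
Here $a$ is a small fixed step and $\chi$ is an explicit radial convex function with $D^2\chi(0)=I$. Because $H(y)$ has a positive lower bound, this normalization keeps a maximizing $q$ away from $Du(x)$. That is the only place where the usual doubling computation would degenerate, so no exceptional small ball is left over. Of the three parts of \cite{Qiu} only the Jacobi inequality remains, and we give a short derivation of it. We use no integration, compactness argument, existence theorem or regularity theory. Only the classical identities for hypersurfaces are quoted.

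Several ideas are borrowed. Combining a Jacobi inequality with a cutoff that depends on the solution is Korevaar's method \cite{Kor}, which Shankar \cite{Sh} applied to Hessian estimates. The two cases in the proof of Theorem \ref{thm:cutoff} are modelled on \cite{GQ,QiuH}. Maximizing over a second point is the sup-convolution device of viscosity theory \cite{CIL}. Comparing the equation at two points by a G{\aa}rding type inequality is also central in \cite{QY}. The identity \eqref{eq:V} is the algebraic fact behind \cite{WY,Qiu}. To our knowledge, the cutoff \eqref{eq:Phi} and its differential inequality are new.

Our constant is effective but very large. The dimension enters through Lemmas \ref{lem:algebra} and \ref{lem:jacobi}, and we make no claim for $n>3$.

\section{Preliminary lemmas}

We identify functions on $M$ with functions of $x$. The symbol $D$ and the dot product are Euclidean, while $\nabla$ and $\Delta$ refer to the induced metric $g$. We have
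\[
W=\sqrt{1+|Du|^2},\qquad \nu=\frac{(Du,-1)}{W},\qquad g=I+Du\otimes Du,\qquad h=\frac{D^2u}{W},
\]
and \eqref{eq:scalar} reads
\begin{equation}\label{eq:quad}
H^2-|h|^2=2f,\qquad H=\sum_i\kappa_i,\qquad |h|^2=\sum_i\kappa_i^2 .
\end{equation}
In particular $H$ never vanishes. Reversing the normal or reflecting $M$ does not change the norms of $f$, so we may use the above orientation and assume $H>0$. A positive constant is \emph{universal} if it depends only on $\sup|Du|$, $\|f\|_{C^2}$ and $\|1/f\|_{L^\infty}$. The letters $C$ and $c$ always denote universal constants.

At a given point, let $e_1,e_2,e_3\in\mathbb{R}^3$ be $g$-orthonormal principal directions, and let $e^i=ge_i$ be the dual basis. Then $|e_i|\le1$, $|e^i|\le C$ and
\begin{equation}\label{eq:frame}
\sum_i e_i\otimes e^i=I,\qquad \sum_i e^i\otimes e^i=g\ge I,\qquad D^2u\,e_i=W\kappa_i\,e^i .
\end{equation}
Indices refer to this frame, and all sums are written out. By the Codazzi equation, $h_{ijk}=\nabla_kh_{ij}$ is totally symmetric. Put $F_i=H-\kappa_i$. For a symmetric bilinear form $B$ and a function $\phi$, define
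\[
F[B]=\sum_iF_i\,B(e_i,e_i),\qquad L\phi=F[\nabla^2\phi],\qquad |\nabla\phi|_F^2=\sum_iF_i(\nabla_i\phi)^2 .
\]
Since $F[h]=2f$ and $\nabla^2\phi=D^2\phi-W^{-1}(Du\cdot D\phi)\,h$, we have
\begin{equation}\label{eq:L}
L\phi=F[D^2\phi]-2fW^{-1}Du\cdot D\phi .
\end{equation}

\begin{lem}\label{lem:algebra}
We have $H\ge c$, $-H/3<\kappa_i<H$ and $f/H\le F_i\le 2H$. Moreover, $V:=F_1F_2F_3$ satisfies
\begin{equation}\label{eq:V}
F_i(f+\kappa_i^2)=V\quad\text{for each } i,\qquad H+\sum_iF_i\kappa_i^2\le CV .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:quad}, $H\ge c$ and $|\kappa_i|<H$, so $0<F_i<2H$. The two curvatures other than $\kappa_i$ have sum $F_i$. Hence
\[
F_i(H+\kappa_i)=H^2-\kappa_i^2\ge 2f+\tfrac12F_i^2 .
\]
This gives both $F_i\ge f/H$ and $2(H+\kappa_i)>H-\kappa_i$. Next, $f+\kappa_1^2=(\kappa_1+\kappa_2)(\kappa_1+\kappa_3)=F_2F_3$, and likewise for the other indices. Summing the three identities gives $2fH+\sum_iF_i\kappa_i^2=3V$.
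\end{proof}

From now on $f$ stands for the function $f(X,\nu)$ on $M$, and $L$ acts on vector valued functions componentwise.

\begin{lem}\label{lem:derivatives}
We have $|\nabla f|\le CH$, $\;|\Delta f|\le CH^2+C|\nabla H|$ and $|L(Du)|\le CV$.
\end{lem}

\begin{proof}
The Gauss, Weingarten and Codazzi formulas give
\[
\nabla_{ii}X=-\kappa_i\nu,\qquad \nabla_i\nu=\kappa_i\nabla_iX,\qquad \nabla_{ii}\nu=\sum_kh_{iik}\nabla_kX-\kappa_i^2\nu .
\]
The first two bounds follow by the chain rule. Differentiating \eqref{eq:quad}, we get
\begin{equation}\label{eq:first}
\sum_iF_ih_{iik}=\nabla_kf .
\end{equation}
Hence $|L\nu|+|\nabla\nu|_F^2\le|\nabla f|+2\sum_iF_i\kappa_i^2\le CV$. Since $Du=-(\nu^1,\nu^2,\nu^3)/\nu^4$ and $|\nu^4|\ge c$, the chain rule gives the last bound.
\end{proof}

The next lemma is a form of G{\aa}rding's inequality, with an error term for the change of metric.

\begin{lem}\label{lem:twopoint}
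For any two points $x,y$, with $F$ taken at $x$,
\[
F[D^2u(y)]\ge H(x)\Bigl(\frac{c}{H(y)}-CH(y)\,|Du(y)-Du(x)|\Bigr).
\]
\end{lem}

\begin{proof}
Let $B=D^2u(y)$, so that $|B|\le CH(y)$. For $p\in\mathbb{R}^3$ put
\[
B_p=(I+p\otimes p)^{-1/2}B\,(I+p\otimes p)^{-1/2},\qquad T(p)=\tr B_p-|B_p| ,
\]
with the Hilbert--Schmidt norm. On the ball $|p|\le\sup|Du|$, the function $T$ has Lipschitz constant at most $CH(y)$. At $x$, the Cauchy--Schwarz inequality and $|h|<H$ give
\[
F[B]=H\tr_gB-\langle h,B\rangle_g\ge H(x)\,T(Du(x)).
\]
At $y$, equation \eqref{eq:quad} gives $T(Du(y))=W(H-|h|)=2fW/(H+|h|)\ge c/H(y)$.
\end{proof}

\section{The Jacobi inequality}

Inequalities of the following type appear in \cite{WY,Qiu,QiuH,SY}. Any positive coefficient of the gradient term is enough for us, and this allows a short proof.

\begin{lem}\label{lem:jacobi}
The function $b=\log H$ satisfies $Lb\ge\frac1{12}|\nabla b|_F^2-CV$.
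\end{lem}

\begin{proof}
Apply $\Delta$ to \eqref{eq:quad} and use Simons' identity $\Delta h=\nabla^2H+Hh^2-|h|^2h$. With Lemma \ref{lem:derivatives} and \eqref{eq:V}, we obtain
\begin{equation}\label{eq:LH}
\begin{aligned}
LH&=|\nabla h|^2-|\nabla H|^2+\Delta f+2f|h|^2-H\sum_iF_i\kappa_i^2\\
&\ge|\nabla h|^2-|\nabla H|^2-C|\nabla H|-CHV .
\end{aligned}
\end{equation}
By the symmetry of $h_{ijk}$ we have $|\nabla h|^2\ge\sum_kQ_k$, where $Q_k=h_{kkk}^2+3\sum_{i\ne k}h_{iik}^2$. Fix $k$ and put $t=\kappa_k/H\in(-\frac13,1)$. By \eqref{eq:first}, the Cauchy--Schwarz inequality and $|h|<H$,
\[
\Bigl(\nabla_kH-\frac{\nabla_kf}{H}\Bigr)^2=\Bigl(\sum_i\frac{\kappa_i}{H}h_{iik}\Bigr)^2\le\Bigl(t^2+\frac{1-t^2}{3}\Bigr)Q_k=\frac{1+2t^2}{3}\,Q_k .
\]
Since $11(1+t)-6(1+2t^2)=(1+3t)(5-4t)>0$, we have
\[
\frac{3}{1+2t^2}=1+\frac{2(1+t)}{1+2t^2}(1-t)\ge1+\frac{12}{11}\frac{F_k}{H}.
\]
As $|\nabla f|\le CH$, it follows that
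\[
Q_k\ge\Bigl(1+\frac{12}{11}\frac{F_k}{H}\Bigr)(\nabla_kH)^2-C|\nabla H| .
\]
We sum over $k$ and insert the result in \eqref{eq:LH} to get
\[
Lb=\frac{LH}{H}-|\nabla b|_F^2\ge\frac1{11}|\nabla b|_F^2-C|\nabla b|-CV .
\]
Finally, $F_i\ge f/H\ge c/V$ gives $|\nabla b|\le C\sqrt V\,|\nabla b|_F$, and Young's inequality finishes the proof.
\end{proof}

\section{A two-point cutoff function}

Fix $R=4\max\{1,\sup|Du|\}$. Given $K\ge1$, put $\varepsilon=2Re^{-4KR}$, and for $\xi\in\mathbb{R}^3$ define
\[
\rho=\sqrt{\varepsilon^2+|\xi|^2},\qquad \chi(\xi)=\frac{\varepsilon}{K}e^{K(\rho-\varepsilon)},\qquad \tau(\xi)=\frac{\varepsilon}{\rho}e^{K(\rho-\varepsilon)} .
\]
Thus $\chi$ is smooth and $D\chi=\tau\xi$.

\begin{lem}\label{lem:chi}
For $|\xi|\le\frac54R$ we have
\begin{gather}
0<\chi\le1,\qquad \frac{\varepsilon}{2R}\le\tau\le1,\qquad \varepsilon(1-\tau)\le\tau|\xi|,\label{eq:chi1}\\
\tau^5I\le D^2\chi\le2I,\qquad \tr D^2\chi\ge\tau+K\tau|\xi| .\label{eq:chi2}
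\end{gather}
\end{lem}

\begin{proof}
We have $\varepsilon\le\sqrt{2R\varepsilon}=2Re^{-2KR}\le1/K$, and so $\varepsilon\le\rho\le2R$. The inequality $2K(\rho-\varepsilon)\le\log(\rho/\varepsilon)$ holds at both ends of this interval, hence on all of it by concavity. Therefore
\[
\varepsilon/\rho\le\tau\le\sqrt{\varepsilon/\rho},\qquad K\tau\rho\le K\sqrt{2R\varepsilon}\le1 .
\]
This gives \eqref{eq:chi1}, because $\chi=\tau\rho/K$ and $1-\tau\le(\rho-\varepsilon)/\rho\le|\xi|/\rho$. The eigenvalues of $D^2\chi$ are $\tau$, $\tau$ and $\tau(\varepsilon^2/\rho^2+K|\xi|^2/\rho)$. The last one lies between $\tau^5$ and $\tau+K\tau\rho\le2$. It is also at least $\tau K(\rho-\varepsilon)\ge\tau(K|\xi|-1)$. This gives \eqref{eq:chi2}.
\end{proof}

For $0<a\le1/(2R)$, define $\Phi$ by \eqref{eq:Phi} on $\overline B_1\times\overline B_R$. This only involves the values of $u$ in $B_2$. Since $|Du|\le R/4$, Lemma \ref{lem:chi} applies to $\xi=q-Du(x)$, and
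\[
\Phi\le2+\tfrac14R|q|-\tfrac12|q|^2-R^2|y|^2 .
\]
We have $R\ge4$, and $|y|\ge\frac12$ when $|x|=1$. Hence
\begin{equation}\label{eq:support}
\Phi(0,0)\ge1,\qquad \Phi\le R^2,\qquad \Phi<0\ \text{ if } |x|=1 \text{ or } |q|=R .
\end{equation}
In what follows, $L$ and $\nabla$ act on $\Phi$ in the variable $x$, with $q$ held fixed.

\begin{thm}\label{thm:cutoff}
There are universal constants $K$, $a$, $\Lambda$ with the following property. Let $(x,q)\in B_1\times B_R$. If $\Phi(x,\cdot)$ has a local maximum at $q$ and $H(x)\ge\Lambda$, then at $(x,q)$
\begin{equation}\label{eq:key}
L\Phi+\Lambda|\nabla\Phi|_F^2\ge V/\Lambda .
\end{equation}
\end{thm}

\begin{proof}
We shall choose $K$, then $a$, then $\Lambda\ge1/a$. The constants $C,c,C_1,c_1,c_2$ below do not depend on these three. Quantities without an argument are evaluated at $x$. Put
\[
\xi=q-Du(x),\qquad \tau=\tau(\xi),\qquad \mu=\frac{1-\tau}{a}\in[0,1/a].
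\]

\emph{Step 1. The maximum in $q$.} The conditions $D_q\Phi=0$ and $D_q^2\Phi\le0$ read
\begin{equation}\label{eq:qmax}
Du(y)-Du(x)=a\mu\xi+2aR^2y,\qquad D^2u(y)\le\frac{I-D^2\chi}{a}+2aR^2I .
\end{equation}
By \eqref{eq:chi2}, $I-D^2\chi\le(1-\tau^5)I\le5a\mu I$. Hence $H(y)\le15\mu+6aR^2$. Recall that $H\ge c$ everywhere, and take $a$ so small that $12aR^2\le c$. Then
\begin{equation}\label{eq:mu}
H(y)\le30\mu,\qquad \mu\ge c,\qquad \tau|\xi|\ge\varepsilon a\mu\ge c\,\varepsilon a ,
\end{equation}
where the last statement uses \eqref{eq:chi1}. In particular $\xi\ne0$.

\emph{Step 2. A lower bound for $L\Phi$.} Write $\Phi=w+\chi(q-Du)$. At our point, by \eqref{eq:qmax},
\[
Dw=\mu\xi,\qquad D^2w=\frac{D^2u(y)-D^2u(x)}{a}-2R^2I .
\]
We have $F[D^2u(x)]=2fW$, $F[I]\le2H$ and $\mu\le1/a\le H$. So \eqref{eq:L}, Lemma \ref{lem:twopoint}, \eqref{eq:qmax} and \eqref{eq:mu} give
\[
Lw\ge\frac1aF[D^2u(y)]-CH\ge H\Bigl(\frac{c}{a\mu}-C\mu^2|\xi|-C\mu\Bigr).
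\]
For the other term we use \eqref{eq:frame}, the identity $F_i\kappa_i^2=V-fF_i$, the bounds $0\le D^2\chi\le2I$ and Lemma \ref{lem:derivatives}:
\begin{align*}
L\bigl(\chi(q-Du)\bigr)&=W^2\sum_iF_i\kappa_i^2\,D^2\chi(e^i,e^i)-\tau\,\xi\cdot L(Du)\\
&\ge V\tr D^2\chi-CH-C\tau|\xi|V .
\end{align*}
Adding the two estimates, and using \eqref{eq:chi2} and $\mu\ge c$, we obtain
\begin{equation}\label{eq:LPhi}
L\Phi\ge\tau V+(K-C_1)\tau|\xi|V+H\Bigl(\frac{c_1}{a\mu}-C_1\mu^2|\xi|-C_1\mu\Bigr).
\end{equation}

\emph{Step 3. The gradient of $\Phi$.} By \eqref{eq:frame}, $\sum_i(\xi\cdot e_i)(\xi\cdot e^i)=|\xi|^2$. Fix an index $i$ with $(\xi\cdot e_i)(\xi\cdot e^i)\ge|\xi|^2/3$. The two factors then have the same sign, and their absolute values lie between $c|\xi|$ and $C|\xi|$. We have
\[
\nabla_i\Phi=\mu\,\xi\cdot e_i-\tau W\kappa_i\,\xi\cdot e^i=\tau W(\xi\cdot e^i)(m-\kappa_i),
\qquad m:=\frac{\mu\,\xi\cdot e_i}{\tau W\,\xi\cdot e^i}.
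\]
By \eqref{eq:chi1} and \eqref{eq:mu},
\begin{equation}\label{eq:m}
\frac{c\mu}{\tau}\le m\le\frac{C}{\varepsilon a},\qquad |\nabla_i\Phi|\ge c\,\varepsilon a\,|\kappa_i-m| .
\end{equation}
We take $\Lambda\ge3C/(\varepsilon a)$, so that $H\ge3m$, and distinguish two cases.

\emph{Case 1: $|\kappa_i-m|\le m/2$.} Then $m/2\le\kappa_i\le H/2$, so $F_i\ge H/2$. By \eqref{eq:V}, \eqref{eq:m} and $\tau\le1$,
\[
\tau V\ge\tau F_i\kappa_i^2\ge\tfrac18\tau Hm^2\ge c_2H\mu^2 .
\]
We choose $K=1+C_1+C_1/c_2$. The two terms of \eqref{eq:LPhi} containing $|\xi|$ then have a nonnegative sum, and
\[
L\Phi\ge\frac{\tau V}{2}+H\Bigl(\frac{c_2}{2}\mu^2-C_1\mu+\frac{c_1}{a\mu}\Bigr).
\]
The bracket is positive if $\mu\ge2C_1/c_2$. It is also positive for smaller $\mu$, once we fix $a\le c_1c_2^2/(4C_1^3)$. Thus $L\Phi\ge\varepsilon V/(4R)$, which gives \eqref{eq:key} for $\Lambda\ge4R/\varepsilon$.

\emph{Case 2: $|\kappa_i-m|>m/2$.} Since $m\ge c$ and $|\kappa_i|\le3|\kappa_i-m|$, we have $f+\kappa_i^2\le C(\kappa_i-m)^2$. By \eqref{eq:m} and \eqref{eq:V},
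\[
|\nabla\Phi|_F^2\ge F_i(\nabla_i\Phi)^2\ge c\,\varepsilon^2a^2F_i(f+\kappa_i^2)=c\,\varepsilon^2a^2V .
\]
On the other hand, \eqref{eq:LPhi} and $\mu\le1/a$ give $L\Phi\ge-Ca^{-2}H\ge-Ca^{-2}V$. As $\varepsilon$ and $a$ are now fixed, \eqref{eq:key} holds for a large universal $\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}
Recall that $|\kappa|<H$. After a translation, it is enough to bound $H(0)$ for a solution over $B_2$. Take $K$, $a$, $\Lambda$ from Theorem \ref{thm:cutoff}, and let $\beta\ge12(1+\Lambda R^2)$.

By \eqref{eq:support}, the function $H(x)\Phi_+(x,q)^\beta$ attains its maximum over $\overline B_1\times\overline B_R$ at an interior point $(x,q)$, where $0<\Phi\le R^2$. Then $q$ maximizes $\Phi(x,\cdot)$, and at this point
\[
\nabla b=-\beta\,\frac{\nabla\Phi}{\Phi},\qquad Lb+\beta L\log\Phi\le0 .
\]
Suppose that $H(x)\ge\Lambda$. Lemma \ref{lem:jacobi} and Theorem \ref{thm:cutoff} give
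\[
0\ge\frac{\beta}{\Phi}\Bigl(L\Phi+\Bigl(\frac{\beta}{12}-1\Bigr)\frac{|\nabla\Phi|_F^2}{\Phi}\Bigr)-CV\ge\Bigl(\frac{\beta}{\Lambda R^2}-C\Bigr)V .
\]
Here $C$ does not depend on $\beta$, so this is a contradiction for a large universal $\beta$. Hence $H(x)<\Lambda$, and
\[
H(0)\le H(0)\Phi(0,0)^\beta\le H(x)\Phi(x,q)^\beta\le\Lambda R^{2\beta}. \qedhere
\]
\end{proof}

\section{Appendix: proof of Theorem \ref{thm:hessian}}

\begin{proof}
Set $g=I$, $W=1$, $h=D^2u$, $\nabla=D$ and $e^i=e_i$, and let $\kappa_i$ be the eigenvalues of $D^2u$. After replacing $u$ by $-u$ if necessary, we have $H=\Delta u>0$. Universal constants may now depend on $\|u\|_{C^1}$. Formulas \eqref{eq:quad}, \eqref{eq:frame}, \eqref{eq:first} and Lemma \ref{lem:algebra} are unchanged, and \eqref{eq:L} holds without its last term.

Lemma \ref{lem:derivatives} follows from the chain rule for $f(x,u,Du)$ and from $L(Du)=\nabla f$. Lemma \ref{lem:twopoint} holds without the error term, since the metric is constant. In Lemma \ref{lem:jacobi}, Simons' identity becomes $\Delta h=D^2H$, so the inequality in \eqref{eq:LH} remains true. Sections 4 and 5 use nothing else about the equation, and they apply as written.
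\end{proof}

\end{document}
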